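\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Oriented matroids without deep points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every large point set in $\R^d$ surrounds a deep point, one that stays in the
convex hull after any small part of the set is removed. In an oriented matroid
(OM), the role of a new point is played by a single-element extension. We ask
whether the depth of the best extension must grow at all with the size of the
ground set. The answer is negative in every rank $r\ge4$: there are arbitrarily
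large uniform acyclic OMs in which every extension has depth at most $8$. Hence
no number of elements forces a Tverberg partition into nine parts, and there is
no selection lemma and no weak $\varepsilon$-net theorem for OMs. In rank at
least $44$, no number of elements forces a Tverberg partition even into three
parts. The examples arise from representable OMs by a chain of flippings.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in $\R^d$. The \emph{depth} of a point $p$ is the
least number of points that must be removed from $P$ so that $p$ leaves the
convex hull. Deep points exist in three well-known senses:
(1) if $n>(k-1)(d+1)$, some point lies in the convex hulls of $k$ disjoint
subsets of $P$ (Tverberg's theorem \cite{Tv}, see also \cite{BS});
(2) some point lies in a positive fraction, depending only on $d$, of the
simplices spanned by $P$ (the selection lemma \cite{Ba}); and
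(3) a number of points depending only on $d$ and $\varepsilon$ suffices to pierce
the convex hulls of all subsets of size at least $\varepsilon n$ (weak
$\varepsilon$-nets \cite{ABFK}).

Our aim is to decide whether any of these statements follows from the oriented
matroid axioms, \emph{with any bounds whatsoever}. Many theorems of convexity do.
Those of Radon, Helly and Carath\'eodory have oriented matroid versions
\cite[Section 9.2]{om}, and so does the colorful Carath\'eodory theorem
\cite{Ho}. The statements (1)--(3) differ from these in that they create new
points.

We first fix the notation; for background see \cite{om}. Let $M$ be an acyclic
oriented matroid on a ground set $E$. An \emph{extension} $p$ of $M$ is a
single-element extension $M\cup p$ of the same rank. Each cocircuit $Y$ of $M$
extends uniquely to a cocircuit of $M\cup p$, and $Y(p)$ denotes the new sign.
For $A\subseteq E$ we write $p\in\conv(A)$ if $M\cup p$ has a circuit $C$ with
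$C^-=\{p\}$ and $\emptyset\neq C^+\subseteq A$. Orthogonality of circuits and
cocircuits gives
\begin{equation}\label{eq:O}
p\in\conv(A)\ \text{ and }\ Y\ge0\text{ on }A\quad\Longrightarrow\quad Y(p)\ge0 .
\end{equation}

\begin{df}
A \emph{point} of $M$ is an extension $p$ with $p\in\conv(E)$. Its \emph{depth}
is the least size of a set $S\subseteq E$ with $p\notin\conv(E\setminus S)$.
We call $M$ \emph{shallow} if all its points have depth at most $8$.
\end{df}

\begin{df}
A \emph{Tverberg $k$-partition} of $M$ is a partition $E=A_1\cup\dots\cup A_k$
for which some point of $M$ lies in every $\conv(A_i)$. The \emph{Tverberg
number} $T(r,k)$ is the least $N$ such that every acyclic oriented matroid of
rank $r$ with at least $N$ elements has a Tverberg $k$-partition. If there is no
such $N$, we put $T(r,k)=\infty$.
\end{df}

The point of a Tverberg $k$-partition has depth at least $k$. A representable
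acyclic oriented matroid of rank $r$ therefore has a point of depth at least
$|E|/r$. Roudneff \cite{Ro} proved Tverberg's theorem for planar
pseudoconfigurations, which is the case of rank $3$. We know of no published
result for higher rank.

In rank $4$ it is known that \emph{particular} extensions can fail to exist.
Examples come from the non-Euclidean programs of Fukuda and Mandel \cite{Fu,Ma}
and from the constructions in \cite{GP,MRG,RG}. Related obstructions underlie the
counterexamples of Liu \cite{Liu} and of Gu and Knauer \cite{GK}. A large oriented
matroid, however, offers very many candidates for a deep point, and elements that
are added to obstruct some of them create new ones. In abstract convexity spaces,
a finite Radon number forces Tverberg numbers linear in $k$ \cite{Pa} and also
weak $\varepsilon$-nets \cite{HL}; see \cite{CHJL} for recent bounds. One might
thus expect (1)--(3) to survive with worse constants. We show that they do not.

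\begin{thm}\label{thm:main}
For every $r\ge4$ and every $n\ge r+4$, there is a shallow uniform acyclic
oriented matroid of rank $r$ on $n$ elements.
\end{thm}

\begin{cor}\label{cor}
We have $T(r,k)=\infty$ for all $r\ge4$ and $k\ge9$. Moreover, in the oriented
matroids of Theorem~\ref{thm:main},
\begin{enumerate}
\item[(a)] every point lies in $\conv(B)$ for at most a fraction $8r/n$ of the
bases $B$;
\item[(b)] any family of points that meets $\conv(A)$ for all $A\subseteq E$ with
$|A|\ge n/2$ has more than $n/16$ members.
\end{enumerate}
\end{cor}

\begin{proof}
For each point $p$ there is a set $S_p$ of at most $8$ elements that meets every
$A$ with $p\in\conv(A)$. This gives the first claim and (a). For (b), given at
most $n/16$ points, take for $A$ the complement of the union of their sets $S_p$.
\end{proof}

In (b) the points need not belong to a common extension of $M$. At the price of a
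larger but fixed rank, nine parts can be replaced by three.

\begin{thm}\label{thm:three}
We have $T(r,k)=\infty$ for all $r\ge44$ and $k\ge3$.
\end{thm}

The method comes from the work of Fukuda, Moriyama and Okamoto \cite{FMO} on the
Holt-Klee condition. They design a representable oriented matroid in which a
flipping \cite{FT} reverses one chosen step along a coline. This single reversal
violates a theorem of convex geometry, and the violation is then carried to higher
ranks. We arrange linearly many such reversals in a chain. The chain sweeps a plane
across the entire configuration, and no deep point can ever be passed by it. The
fact that signs of extensions propagate along directed paths goes back to
\cite{Fu,Ma}. What is new is that the elements creating the flippings are
themselves swept by the chain, so no auxiliary elements are left over to surround
a deep point.

\section{Flippings and monotone steps}

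In this section, we prepare two lemmas. The first is a form of the flipping
operation of \cite{FT} and \cite[Section 7.3]{om}.

\begin{df}
Let $E$ be a spanning vector configuration in $\R^r$ and $B\subseteq E$ a basis.
Write $e=\sum_{b\in B}\gamma_{e,b}\,b$ for $e\in E\setminus B$. We call $B$
\emph{flippable} if there is $\tau\in\{+,-\}^E$ such that $\gamma_{e,b}$ has sign
$\tau_e\tau_b$ for all $e\notin B$ and $b\in B$.
\end{df}

\begin{lem}\label{lem:flip}
Let $\mathcal B$ be a family of flippable bases, any two of which share at most
$r-2$ elements. Reversing the sign of the determinant on all members of
$\mathcal B$ yields a chirotope.
\end{lem}

\begin{proof}
The underlying matroid does not change, so it suffices to check the three-term
Grassmann-Pl\"ucker relations \cite[Theorem 3.6.2]{om}. Consider one that involves
some $B=R\cup\{a,b\}\in\mathcal B$ and two further elements $e,f$. In the
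coordinates given by $B$ it reads
\[
[R,a,b]\,[R,e,f]-\gamma_{e,a}\gamma_{f,b}+\gamma_{e,b}\gamma_{f,a}=0 .
\]
The four coefficients are, up to sign, determinants of bases that share $r-1$
elements with $B$. None of these is flipped. Both products of coefficients have
sign $\tau_a\tau_b\tau_e\tau_f$, so the last two terms have opposite signs. The
relation is thus satisfied whatever the sign of the first term.
\end{proof}

Now let $M$ be a uniform oriented matroid of rank $4$ with a distinguished element
$\omega$. For a triple $Z\not\ni\omega$, let $X_Z$ be the cocircuit with zero set
$Z$ and $X_Z(\omega)=+$. We order the signs by $-<0<+$.

\begin{lem}\label{lem:step}
Let $Z=L\cup\{e\}$ and $Z'=L\cup\{e'\}$ be distinct triples not containing
$\omega$. Let $Y$ be a cocircuit with zero set $L\cup\{\omega\}$ such that
$X_{Z'}(e)=Y(e)$. If an extension $p$ satisfies $Y(p)\ge0$, then
$X_Z(p)\le X_{Z'}(p)$. If both of these signs are zero, then $p$ lies in the flat
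spanned by $L$.
\end{lem}

\begin{proof}
The contraction $(M\cup p)/L$ has rank $2$ and is therefore representable. In a
representation, $X_Z$, $X_{Z'}$ and $Y$ are the sign vectors of linear forms $x$,
$x'$ and $y$, which we scale so that $x(\omega)=x'(\omega)=1$. As $y(\omega)=0$,
we have $x'-x=\lambda y$ for some $\lambda$. Evaluating at $e$ gives $\lambda>0$,
and so $x'(p)\ge x(p)$. If $x(p)=x'(p)=0$, then $p$ is the zero vector, because
$x$ and $x'$ are independent.
\end{proof}

\section{Construction of an infinite family of shallow oriented matroids}

In this section, we prove Theorems~\ref{thm:main} and~\ref{thm:three}. The
construction has four steps. First, we build a vector configuration of rank $4$
from a sequence of cubic polynomials (Lemmas~\ref{lem:poly} and~\ref{lem:config}).
Second, we flip it and obtain in Proposition~\ref{prp:key} a family of halfspaces,
each missing only a few elements, that has no common point. Third, we lift this
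example to every higher rank. Fourth, a different lifting separates the elements
by colors and brings the number of parts down to three.

\subsection{Construction of a representable OM from cubic polynomials}

We use tight groups of three numbers, placed far apart. (Rapidly growing
parameters on the moment curve are familiar in this area, see \cite{BLN}.)
For $g\ge1$ put $c_g=10^{g^2}$ and $w_g=10^{-g}$, and let
\[
t_{3g-2}=c_g,\qquad t_{3g-1}=c_g+w_g,\qquad t_{3g}=c_g-w_g .
\]
Note that $c_gc_{g+2}=100\,c_{g+1}^2$. For $j\ge1$ define
\[
[\alpha_j,\beta_j]=[\,c_h+2w_h,\ c_{h+1}-2w_{h+1}\,],
\qquad\text{where } h=\lceil (j+2)/3\rceil .
\]
No $t_i$ lies in any of these intervals. Put
\[
P_j=(t-t_j)(t-t_{j+1})(t-\alpha_j),\qquad
R_j=(t-t_j)(t-t_{j+1})(t-\beta_j).
\]

\begin{lem}\label{lem:poly}
For each $j\ge2$, the polynomial $P_j-R_{j-1}$ is a positive multiple of
$q_j=(t-t_j)(t-u_j)$ for some real $u_j$. Moreover, there is a $g$ such that
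every $i\ne j$ with $q_j(t_i)\le0$ belongs to $\{3g-2,\,3g-1,\,3g,\,3g+3\}$.
\end{lem}

\begin{proof}
We have $P_j-R_{j-1}=(t-t_j)\,\ell(t)$, where
\[
\ell(t)=(t-t_{j+1})(t-\alpha_j)-(t-t_{j-1})(t-\beta_{j-1})
\]
has degree at most one. If $\ell(x)<0<\ell(y)$ with $x<y$, then $\ell$ has positive
slope and its root $u_j$ lies in $(x,y)$. Write $j\in\{3g-1,3g,3g+1\}$, and
abbreviate $c_g,c_{g+1},c_{g+2}$ by $c,c',c''$ and $w_g,w_{g+1}$ by $w,w'$.

Let $j=3g-1$. Then $t_{j-1}=c$, $t_{j+1}=c-w$, $\alpha_j=c'+2w'$ and
$\beta_{j-1}=c'-2w'$, so that
\[
\ell(t)=w\,(t-c'-2w')-4w'(t-c).
\]
Hence $\ell(c'+2w')<0$, while $\ell(2c')=w\,(0.2c'+0.4c-2w')>0$. Apart from
$t_j=c+w$ itself, the only $t_i$ between $t_j$ and $u_j$ are
$t_{3g+1},t_{3g+2},t_{3g+3}$. The claim holds with $g+1$ in place of $g$.

Let $j=3g$ or $j=3g+1$. Then $t_{j-1}=c\pm w$, both $t_{j+1}$ and $\alpha_j$ lie in
$[c',c'+2w']$, and $\beta_{j-1}=c''-2w_{g+2}$. Thus $\ell(t_{j-1})>0$ and
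\[
\ell(c/2)<c'^2-\frac c4\cdot\frac{c''}2<0 .
\]
So $c/2<u_j<c+w$. Since $t_j$ is $c-w$ or $c'$, every other $t_i$ between $u_j$ and
$t_j$ is one of $c-w$, $c$, $c+w$ and $c'-w'$.
\end{proof}

Our vectors are linear forms on the $4$-dimensional space of real polynomials of
degree at most three. We write $\ip fe$ for the value of the form $e$ on the
polynomial $f$. Let $\ip f\omega$ be the coefficient of $t^3$ in $f$, and let
$\ip f{b_j}=f(t_j)$. For $j\ge2$, the polynomials $R_{j-1}$ and $P_j$ are
independent and vanish at $t_j$. Choose a form $x_j$, not proportional to $b_j$,
that vanishes on both. Put $a_j=b_j+\varepsilon x_j$ for a small $\varepsilon>0$.
The sign of $x_j$ will be fixed below.

Given $n\ge8$, let $E$ consist of the first $n$ terms of the sequence
\[
\omega,\ b_1,\ b_2,\ a_2,\ b_3,\ a_3,\ b_4,\ a_4,\ \dots
\]
The last $a_j$ in $E$ is $a_s$, where $s=\lfloor n/2\rfloor\ge4$. We use the subsets
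\begin{gather*}
L_j=\{a_j,b_j\},\qquad K_j=\{b_j,b_{j+1}\},\qquad B_j=L_j\cup L_{j+1},\\
Z_j=L_j\cup\{b_{j-1}\},\qquad Z_j'=L_j\cup\{b_{j+1}\}.
\end{gather*}
For a triple $Z$ among these, $f_Z$ denotes the monic cubic that vanishes on $Z$.
For a pair $L$ among these, $q_L$ denotes the monic quadratic that vanishes on $L$,
and hence on $L\cup\{\omega\}$.

The \emph{$g$-th group} $G_g$ consists of the elements of $E$ with index $3g-2$,
$3g-1$ or $3g$. We also give the elements six \emph{colors}, according to their
letter and their index modulo $3$, and we give $\omega$ the color of $b_1$.
A subset of $E$ is \emph{small} if it has at most $8$ elements and at most two of
each color. In particular, the sets $G_g\cup\{\omega\}$ are small, and so are all
subsets of $G_g\cup G_{g+1}$ of size at most $8$.

\begin{lem}\label{lem:config}
The signs of the $x_j$ and the number $\varepsilon$ can be chosen, and the vectors
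other than $\omega$ can then be perturbed into general position, so that the
following holds for all $2\le j<s$.
\begin{enumerate}
\item[(a)] The configuration is acyclic, and $1/2<\ip1{a_i}<2$ for all $i$.
\item[(b)] In the expansion of any $e\in E\setminus B_j$ in the basis $B_j$, all
coefficients have absolute value greater than $2$. Those of $a_j$ and $a_{j+1}$
have one sign, and those of $b_j$ and $b_{j+1}$ have the other.
\item[(c)] The polynomials $f_{Z'_j}$ and $q_{L_j}$ have the same nonzero sign at
$b_{j-1}$. The polynomials $f_{Z_{j+1}}$ and $q_{K_j}$ have opposite nonzero signs
at $a_j$.
\item[(d)] Each of $q_{L_j}$, $q_{K_j}$, $f_{Z_2}$ and $-f_{Z_s}$ is positive on all
of $E$, except on its defining triple and on a small set. For $-f_{Z_s}$ the small
set can be taken to contain $a_{s-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
All the conditions are strict inequalities, so it is enough to verify them before
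the perturbation. The polynomials vanishing on $L_j$ are the linear combinations of
$R_{j-1}$ and $P_j$. Since $P_j(t_{j-1})\ne0$ and $R_{j-1}(t_{j+1})\ne0$, the
polynomials $f_Z$ and $q_L$ are uniquely determined, and
\[
f_{Z_j}=R_{j-1},\qquad f_{Z'_j}=P_j,\qquad q_{L_j}=q_j,\qquad
q_{K_j}=(t-t_j)(t-t_{j+1}).
\]

(a) For small $\varepsilon$, the polynomial $1+t^3$ is positive on $E$, and
$\ip1{a_i}$ is close to $1$.

(b) A polynomial vanishing on $B_j$ is a multiple of both $f_{Z'_j}=P_j$ and
$f_{Z_{j+1}}=R_j$, so it is zero. Thus $b_j,x_j,b_{j+1},x_{j+1}$ form a basis.
Among these four forms, $R_j$ is nonzero only on $x_j$, and $P_j$ only on
$x_{j+1}$. Choose the signs of $x_3,x_4,\dots$ one after another so that
$\ip{P_j}{x_{j+1}}$ and $\ip{R_j}{x_j}$ have the same sign. For $e\notin B_j$ write
$e=\xi b_j+\xi'b_{j+1}+\eta x_j+\eta'x_{j+1}$. Then
\[
\eta=\frac{\ip{R_j}e}{\ip{R_j}{x_j}},\qquad
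\eta'=\frac{\ip{P_j}e}{\ip{P_j}{x_{j+1}}} .
\]
As $\varepsilon\to0$, the vector $e$ tends to $\omega$ or to some $b_i$ with
$i\ne j,j+1$. At this limit, $P_j$ and $R_j$ have the same nonzero sign, because
$t_i\notin[\alpha_j,\beta_j]$. So $\eta$ and $\eta'$ have nonzero limits of the same
sign, while $\xi$ and $\xi'$ stay bounded. The coefficients of
$a_j,a_{j+1},b_j,b_{j+1}$ in $e$ are
\[
\eta/\varepsilon,\qquad \eta'/\varepsilon,\qquad \xi-\eta/\varepsilon,\qquad
\xi'-\eta'/\varepsilon ,
\]
and (b) follows for small $\varepsilon$.

(c) By Lemma~\ref{lem:poly}, $P_j-R_{j-1}$ is a positive multiple of $q_{L_j}$.
Evaluate it at $b_{j-1}$, where $R_{j-1}$ vanishes and $P_j$ does not. Next,
$R_j-P_j=-(\beta_j-\alpha_j)\,q_{K_j}$. Evaluate this at $a_j$, where $P_j$
vanishes and $R_j$ does not.

(d) For small $\varepsilon$, any of our polynomials that is positive at $t_i$ is
positive on both $a_i$ and $b_i$. The claim for $q_{L_j}$ thus follows from
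Lemma~\ref{lem:poly}. For $q_{K_j}$, the exceptional elements lie in $G_g$ if $j$ is
$3g-2$ or $3g-1$. If $j=3g$, they have one of the five indices
$3g-2,3g-1,3g,3g+1,3g+3$. Removing $b_j$ and $b_{j+1}$ leaves at most $8$ elements
of $G_g\cup G_{g+1}$. For $f_{Z_2}=R_1$, the only exceptions are $a_3$ and $b_3$.

Finally, consider $-f_{Z_s}=-R_{s-1}$. Every index $i$ occurring in $E$ satisfies
$i\le s+1$, and hence $t_i<\beta_{s-1}$. The exceptions are therefore among
$\omega$, $a_{s-1}$, and the elements with $t_i$ strictly between $t_{s-1}$ and
$t_s$. For $i\le s+1$, the latter belong to the group $G_g$ containing $a_{s-1}$.
So we may take $G_g\cup\{\omega\}$ as the small set.
\end{proof}

\subsection{Construction of shallow OMs of rank $4$ by flippings}

Fix a configuration as in Lemma~\ref{lem:config}. By (b), the bases
$B_2,\dots,B_{s-1}$ are flippable, and any two of them share at most two elements.
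Let $M_n$ be the uniform oriented matroid obtained by flipping all of them, as in
Lemma~\ref{lem:flip}.

\begin{prp}\label{prp:key}
The oriented matroid $M_n$ is acyclic. It has a family $\mathcal Y$ of cocircuits
with small negative parts such that every non-loop extension $p$ satisfies
$Y(p)<0$ for some $Y\in\mathcal Y$.
\end{prp}

\begin{proof}
A circuit whose support contains no $B_j$ is not affected by the flippings, so it is
not positive by (a). In a circuit with support $B_j\cup\{e\}$, the relative signs on
$B_j$ are determined by unflipped bases. By (b), $a_j$ and $b_j$ have opposite signs
in it. Hence $M_n$ is acyclic.

No flipped basis contains $\omega$. Therefore the sign vector $Y_L$ of $q_L$ is still
a cocircuit of $M_n$. The cocircuit $X_Z$ is the sign vector of $f_Z$, with one
exception: if $Z\cup\{e\}$ is a flipped basis, then the sign at $e$ is reversed. Let
\[
\mathcal Y=\{X_{Z_2},\,-X_{Z_s}\}\cup\{Y_{L_j},\,Y_{K_j}:2\le j<s\}.
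\]
The triple $Z_2$ lies in no flipped basis, and $X_{Z_s}$ is affected only at
$a_{s-1}$. By (d), all members of $\mathcal Y$ have small negative parts.

Suppose that an extension $p$ satisfies $Y(p)\ge0$ for all $Y\in\mathcal Y$, and let
$2\le j<s$. The triples $Z_j$ and $Z'_j$ share the pair $L_j$, and their union is
not flipped. By (c), $X_{Z_j'}(b_{j-1})=Y_{L_j}(b_{j-1})$. So Lemma~\ref{lem:step}
gives
\[
X_{Z_j}(p)\le X_{Z_j'}(p).
\]
The triples $Z_j'$ and $Z_{j+1}$ share the pair $K_j$, and their union is the flipped
basis $B_j$. The two opposite signs in (c) have thus become equal, that is,
$X_{Z_{j+1}}(a_j)=Y_{K_j}(a_j)$. So Lemma~\ref{lem:step} gives
\[
X_{Z_j'}(p)\le X_{Z_{j+1}}(p).
\]
Putting these steps together, we obtain
\[
0\le X_{Z_2}(p)\le X_{Z_2'}(p)\le X_{Z_3}(p)\le\dots\le X_{Z_s}(p)\le0 .
\]
All these signs are zero. By the last part of Lemma~\ref{lem:step}, $p$ lies in the
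flat spanned by $L_2$ and in the flat spanned by $L_3$. As $L_2\cup L_3$ is a basis,
$p$ is a loop.
\end{proof}

If $p$ is a point of $M_n$ and $Y(p)<0$, then $p\notin\conv(E\setminus Y^-)$ by
\eqref{eq:O}. Thus $M_n$ is shallow, which proves Theorem~\ref{thm:main} for $r=4$.

\subsection{Construction of shallow OMs of higher ranks}

Let $r>4$ and $M=M_{n-r+4}$, with ground set $E$. Extending the dual of $M$
lexicographically in general position $r-4$ times \cite[Section 7.2]{om}, we obtain a
uniform oriented matroid $N$ of rank $r$ on $E\cup U$ with $|U|=r-4$ and $N/U=M$.
The covectors of $M$, extended by zero on $U$, are covectors of $N$. In particular,
$N$ has a covector $X$ that is positive on $E$ and zero on $U$. A positive circuit of
$N$ would be orthogonal to $X$ and hence contained in the independent set $U$. So $N$
is acyclic.

Let $p$ be a point of $N$. If $p$ is not in the flat spanned by $U$, then it is a
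non-loop extension of $M$ in $(N\cup p)/U$. Proposition~\ref{prp:key} gives a
cocircuit $Y$ of $N$ with $|Y^-|\le8$ and $Y(p)<0$, so $p$ has depth at most $8$.
If $p$ is in the flat spanned by $U$, then $X$ vanishes at $p$. By orthogonality,
every circuit with negative part $\{p\}$ lies in $U\cup\{p\}$. There is only one such
circuit, so $p$ has depth $1$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Construction of OMs without Tverberg $3$-partitions}

We now place the six colors in independent subspaces. As in the constraint method of
\cite{BFZ}, extra coordinates serve to restrict how the parts can use the elements.
Let $n$ be so large that each color occurs at least four times. Let $D$ be the direct
sum of six copies of our $4$-dimensional space of forms, one for each color. For
$e\in E$, let $\tilde e\in D$ be the vector $e$ placed in the summand of its color.
These vectors span $D$.

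\begin{lem}\label{lem:lift}
There is an oriented matroid $N$ of rank $24$ on $E\cup U$, with $|U|=20$, such that
$N/U=M_n$ and $N\setminus U$ is represented by the vectors $\tilde e$.
\end{lem}

\begin{proof}
Let $K\subseteq D$ be the $20$-dimensional kernel of the map that adds up the six
components. Let $\varphi$ be the linear form on $D$ that equals $\ip1\cdot$ on the
three summands of the letter $a$ and vanishes on the other three. It is not
identically zero on $K$. Choose $z\in K$ with $\varphi(z)=1$, and choose vectors
$y_1,\dots,y_{20}$ with sum zero that span $K\cap\ker\varphi$. For $\delta>0$, the
vectors $y_i+\delta z$ form a basis $U$ of $K$. In this basis, the $i$-th coordinate
of $x\in K$ is
\begin{equation}\label{eq:coord}
\frac{\varphi(x)}{20\,\delta}+\nu_i(x),
\end{equation}
where $\nu_i$ is a linear function independent of $\delta$.

Let $2\le j<s$ and $e\in E\setminus B_j$, and write $e=\sum_{b\in B_j}\gamma_{e,b}\,b$.
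Then $x=\tilde e-\sum_b\gamma_{e,b}\,\tilde b$ lies in $K$, and
\[
\varphi(x)=\varphi(\tilde e)-\gamma_{e,a_j}\ip1{a_j}-\gamma_{e,a_{j+1}}\ip1{a_{j+1}} .
\]
By (a) and (b) of Lemma~\ref{lem:config}, the sign of $\varphi(x)$ is opposite to
that of $\gamma_{e,a_j}$. For small $\delta$, so is the sign of every coordinate
\eqref{eq:coord}. Thus $B_j\cup U$ is flippable in the configuration formed by the
$\tilde e$ and $U$. Indeed, we may take $\tau=+$ on $a_j,a_{j+1}$, take $\tau=-$ on
$b_j,b_{j+1}$ and on $U$, and let $\tau_e$ be the sign of $\gamma_{e,a_j}$.

Any two of these bases share at most $22$ elements. Let $N$ be obtained by flipping
all of them. Contracting $U$ gives our configuration of rank $4$ with the bases $B_j$
flipped, which is $M_n$. No basis contained in $E$ has been flipped.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Replace every $u\in U$ by a series pair $\{u,u'\}$, oriented so that it is a positive
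cocircuit. Let $U'$ be the set of new elements. The resulting oriented matroid $N'$
has rank $44$ and satisfies $N'/U'=N$. Its restriction to $E$ is $N\setminus U$, the
direct sum of six acyclic oriented matroids. A positive circuit must avoid all
positive cocircuits, so $N'$ is acyclic.

Suppose that a point $p$ of $N'$ lies in the convex hulls of three disjoint sets
$A_1,A_2,A_3$, and let $C_1,C_2,C_3$ be circuits showing this. Each cocircuit
$\{u,u'\}$ misses one of the three sets, so it vanishes at $p$ by \eqref{eq:O}. By
orthogonality, no $C_i$ meets $\{u,u'\}$. Hence all three circuits lie in
$E\cup\{p\}$.

We claim that $p\in\conv(E\setminus S)$ for every small set $S$. Otherwise, by the
Farkas lemma for oriented matroids \cite[Section 3.4]{om}, the restriction to
$E\cup\{p\}$ has a cocircuit $Y$ with $Y(p)<0$ and $Y\ge0$ on $E\setminus S$. The zero
set of $Y$ is a hyperplane spanned by elements of $E$. So $Y$ restricts to a cocircuit
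of the direct sum $N\setminus U$, and its support in $E$ has a single color. As $S$ is
small, $Y$ is negative on at most two elements of $E$. Then $Y\ge0$ on some $C_i^+$,
which contradicts \eqref{eq:O}. This proves the claim.

Now contract $U\cup U'$, so that $p$ becomes an extension of $M_n$. The positive tope
of $M_n$, extended by zero, is a covector of $N'$. By orthogonality with $C_1$ it is
positive at $p$, so $p$ does not become a loop. Each $Y\in\mathcal Y$, extended by
zero, is a cocircuit of $N'$ with a small negative part. The claim and \eqref{eq:O}
give $Y(p)\ge0$ for all of them, contrary to Proposition~\ref{prp:key}.

Thus $N'$ has no Tverberg $3$-partition, and $n$ can be arbitrarily large. Adding a
coloop raises the rank by one and keeps both acyclicity and this property, since a
coloop lies in no circuit. Finally, merging parts turns a Tverberg $k$-partition with
$k\ge3$ into a Tverberg $3$-partition.
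\end{proof}

\section{Concluding remarks}

We have shown that in every rank at least four, the oriented matroid axioms give no
unbounded lower bound on the depth of points. Tverberg numbers for nine or more parts,
the selection lemma and weak $\varepsilon$-nets are lost altogether, even for uniform
oriented matroids. By Roudneff's theorem, the rank cannot be lowered to three.
Being shallow is thus a certificate of non-representability once $n>8r$.

Proposition~\ref{prp:key} can also be read as a failure of Helly's theorem for
extensions. Fewer than $n/8$ of the closed halfspaces given by $\mathcal Y$ always
have an element of $E$ in common, but no non-loop extension lies in all of them.

The constants $8$ and $44$ come from the construction, and we do not claim that they
are best possible. Our results do not decide whether $T(r,k)$ is finite when
$3\le k\le8$ and $4\le r\le43$. They also leave open the case $k=2$: does every
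sufficiently large acyclic oriented matroid of a given rank have a point in the convex
hulls of two disjoint sets?

\end{document}
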